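\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fr}{fr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Strict maximality of optimal graphs]{Optimal graphs strictly maximize pseudo-Riemannian volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, McCann and Warren showed that the graph of an optimal map maximizes mass in its homology class, for a pseudo-metric built from the cost and the densities. We prove that it is the only integer rectifiable maximizer when the source is a Euclidean domain or has first Betti number zero. In general, any other maximizer differs from it by a closed one-form which is not exact. The densities may be rough, the map may be discontinuous, and its graph may reach the cut locus. No curvature condition is placed on the cost.
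\end{abstract}

\section{Introduction}

This article treats the case of equality in the calibration theorem for optimal transportation. We show that, apart from one cohomological obstruction, mass maximization determines the optimal map.

Let $\rho$ and $\bar\rho$ be probability densities on $n$-manifolds $M$ and $\bar M$, and let $c:M\times\bar M\to\R$ be a cost. A \emph{plan} is a measure $\gamma$ on $M\times\bar M$ with marginals $\rho$ and $\bar\rho$. It is \emph{optimal} if it minimizes $\int c\,d\gamma$. Under standard hypotheses the optimal plan lies on the graph of a map $F$; see \cite{V}. On the set $N$ where $c$ is smooth, Kim, McCann and Warren \cite{KMW} consider the pseudo-metric
\begin{equation}\label{eq:metric}
h=\frac12\left(\frac{\rho(x)\bar\rho(y)}{|\det D\bar Dc(x,y)|}\right)^{1/n}h_c,\qquad
h_c=\begin{pmatrix}0&-D\bar Dc\\-(D\bar Dc)^T&0\end{pmatrix},
\end{equation}
where $h_c$ is the metric of \cite{KM}, together with the form
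\[
\Phi=\tfrac12\big(\rho(x)\,dx+\bar\rho(y)\,dy\big).
\]
They assume that the densities are smooth and that $\gamma$ has compact support in $N$. They prove that the graph of $F$ defines a current $T$ calibrated by $\Phi$, so that the $h$-masses satisfy $\|S\|\le\|T\|$ for every $S$ homologous to $T$. Our results, Theorems \ref{th:main} and \ref{th:riem}, can be summarized as follows.

\begin{theorem}\label{th:intro}
Let $S\neq T$ be an integer rectifiable current homologous to the optimal graph $T$. If $M$ is an open subset of $\R^n$, or if $H^1(M;\R)=0$, then
\[
\|S\|<\|T\|.
\]
On any $M$ the same inequality holds unless $S$ is obtained from $T$ by adding a closed, non-exact one-form to the differential of the potential. The densities need only be integrable and almost everywhere positive on their supports. The graph need not be compact or stay away from the cut locus.
\end{theorem}

The weak inequality extends to this setting with little effort, and the substance of the theorem is that it is strict. Neither the topological restriction nor the integrality of $S$ can be dropped (Remark \ref{rmk:sharp}). On a closed Riemannian manifold with the quadratic cost, the optimal graph is the unique maximizer for all densities if and only if $b_1(M)=0$.

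Calibrations in indefinite signature go back to Mealy \cite{Me}. Harvey and Lawson \cite[Appendices D, E]{HL} extended his theory to rectifiable currents. In these works a competitor of maximal volume is shown to be calibrated, which leaves open whether it coincides with $T$. Smooth calibrated graphs are the Lie solutions of Delano\"e \cite{D}. Warren \cite{W} proved that on compact manifolds they move in families of dimension $b_1(M)$. He also pointed out a second reason why a Lie solution might fail to be optimal: without the Ma--Trudinger--Wang curvature condition, local $c$-convexity does not imply global $c$-convexity. Theorem \ref{th:intro} shows that this second obstruction never arises in the homology class of $T$. The metric \eqref{eq:metric} has since been used for a priori estimates \cite{BLMR} and for flows \cite{BWW}, in both cases for smooth submanifolds and under a curvature condition.

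In Riemannian geometry, uniqueness of calibrated submanifolds has been obtained from Floer theory, by Thomas and Yau \cite{TY}, and from unique continuation at a regular boundary, see Dimler and Lee \cite{DL}. Our situation is more singular. The map $F$ can be discontinuous even for smooth densities \cite{Lo}, and then $T$ may have a boundary about which little is known. Uniqueness of the optimal plan does not apply either, since a competitor is only infinitesimally monotone.

We complete $T$ to the graph of the subdifferential of the potential by filling in its holes. The same filling completes any maximizer to the graph of a second subdifferential, so the difference $\phi$ of the two potentials is constant on each hole. The main step shows that, near the minimum of $\phi$, the second potential is never supported by the cost at a point of a hole. For this we follow a hole from the source to the target along the displacement interpolation. Several of the tools are classical. We use Minty's coordinates \cite{Mi} as in \cite{AA,MPW}. Lemma \ref{lem:graph} is in the spirit of Fu's theory of differential cycles \cite{Fu}. The Lipschitz velocity field of an interpolation comes from Mather's shortening principle \cite{BB,V}. The last step is a form of Aleksandrov's comparison argument, as in \cite{Mc95}.

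Section 2 contains the facts on currents that we need. Section 3 proves the theorem for general costs. Section 4 treats the Riemannian cost, for which we also allow competitors that differ from $T$ on the cut locus.

\section{Spacelike Currents and Subdifferentials}

Throughout, $M$ and $\bar M$ are smooth oriented $n$-manifolds without boundary. The densities $\rho,\bar\rho$ are integrable, have total mass one, and are positive almost everywhere on their supports. The cost is continuous, bounded below, and smooth on an open set $N\subset M\times\bar M$. Write $\pi,\bar\pi$ for the projections to $M,\bar M$, and put
\[
\iota(x,y)=(x,-Dc(x,y))\in T^*M,\qquad \bar\iota(x,y)=(y,-\bar Dc(x,y))\in T^*\bar M .
\]
We assume the usual twist and nondegeneracy conditions:
\begin{itemize}
\item[(A1)] $\iota$ and $\bar\iota$ are injective on $N$;
\item[(A2)] $\det D\bar Dc\ne0$ on $N$.
\end{itemize}
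Thus $\iota$ and $\bar\iota$ are open embeddings. Up to sign, they pull the canonical symplectic forms back to the same form, and ``Lagrangian'' refers to this form. These conditions are used only near compact subsets of $N$. A manifold with boundary is therefore covered by attaching a collar, extending $c$, and extending the density by zero.

We take $\det(-D\bar Dc)>0$ in oriented charts. Over components of $N$ where the sign is negative, we reverse the orientation of $\bar M$ as in \cite{KMW}. This multiplies currents by a locally constant sign before they are pushed forward by $\bar\pi$ or $\bar\iota$, an operation which commutes with $\partial$.

An $n$-plane is \emph{weakly spacelike} if $h_c\ge0$ on it. In an orthonormal frame these planes are the graphs of the matrices of norm at most one. They can therefore be oriented continuously so that $\pi^*dx>0$ on the strictly spacelike ones. A simple $n$-vector $\xi$ representing such an oriented plane is called \emph{positive}. Let $\|\xi\|_h$ be its $h$-volume, and abbreviate $\rho(\xi)=\pi^*(\rho\,dx)(\xi)$ and $\bar\rho(\xi)=\bar\pi^*(\bar\rho\,dy)(\xi)$. The calibration inequality of \cite{KMW} reads
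\begin{equation}\label{eq:cal}
\|\xi\|_h\le\sqrt{\rho(\xi)\bar\rho(\xi)}\le\Phi(\xi).
\end{equation}
Indeed, if $d\pi$ is singular on the plane, then the plane contains a null vector and $\|\xi\|_h=0$. Otherwise the plane is the graph of a matrix $A$, and $B=-D\bar Dc\,A$ has nonnegative symmetric part. The first inequality is then $\det\frac12(B+B^T)\le\det B$, and when $\det B>0$ equality means $B=B^T$. So $\|\xi\|_h=\Phi(\xi)$ holds exactly when $\rho(\xi)=\bar\rho(\xi)$ and either this number is zero or the plane is Lagrangian.

\begin{definition}[Mass]\label{def:mass}
Let $S=\vec S\,\mu_S$ be a locally rectifiable $n$-current in $N$. We call $S$ \emph{spacelike} if $\vec S$ is positive $\mu_S$-almost everywhere, and then set $\|S\|=\int\|\vec S\|_h\,d\mu_S$. Otherwise we set $\|S\|=-\infty$.
\end{definition}

By the area formula, $\|S\|$ does not depend on the Borel representatives of the densities. For spacelike $S$ we write $S\res\rho$ and $S\res\bar\rho$ for the measures $\rho(\vec S)\mu_S$ and $\bar\rho(\vec S)\mu_S$. We check that our definition agrees with the one in \cite{KMW}; compare \cite[Appendix D]{HL}.

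\begin{proposition}\label{prop:mass}
Suppose the densities are smooth and positive, and $S$ is rectifiable with compact support. Then $\|S\|=\inf S(\psi)$, where $\psi$ ranges over the smooth $n$-forms satisfying $\psi(\xi)\ge\|\xi\|_h$ for all positive $\xi$.
\end{proposition}

\begin{proof}
Call such forms admissible. Clearly $\|S\|\le\inf S(\psi)$. For the converse, first work at a point, in a frame where $h=|dx|^2-|dy|^2$. The graph $\xi_A$ of a matrix with $|A|\le1$ has volume $\det(I-A^TA)^{1/2}$. For $|B|<1$ the form
\[
\psi_B=\det(I-B^TB)^{-1/2}\,\textstyle\bigwedge_i(dx-B^Tdy)^i
\]
is admissible, by the reverse Cauchy--Schwarz inequality \cite[p.~797]{Me}. Moreover $\psi_{tA}(\xi_A)\to\|\xi_A\|_h$ as $t\uparrow1$.

If $\xi\ne0$ is simple and not positive, then $\psi_B(\xi)\le0$ for some $B$. Take $B=0$ if $-\xi$ is positive, and otherwise let $dx-B^Tdy$ annihilate a timelike vector in the plane. Since $\psi_B$ is strictly positive on positive $n$-vectors, perturbing and rescaling it gives admissible forms which are arbitrarily negative on $\xi$. So the formula holds pointwise.

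By Lusin's theorem, $\vec S$ is continuous on a compact set carrying nearly all of $\mu_S$. Admissibility is a convex condition. A partition of unity therefore gives an admissible form which is nearly optimal on this set and equals $\Phi$ outside an arbitrarily small neighborhood of it.
\end{proof}

For a locally semiconvex function $u$ on $M$, let $L_u\subset T^*M$ be the graph of its subdifferential. We recall the following from \cite{Mi,AA,Fu}. In local coordinates $(x,p)$, the map $x+\eps p$ is a bi-Lipschitz chart of $L_u$ for small $\eps>0$. These charts make $L_u$ an oriented Lipschitz manifold. The resulting current $[L_u]$ has no boundary, has Lagrangian tangent planes, and satisfies $\pi_\#[L_u]=[M]$. Along any Lipschitz curve in $L_u$ one has $\frac{d}{dt}u(x)=p\cdot\dot x$ almost everywhere.

\begin{definition}
A rectifiable $n$-current in $T^*M$ is \emph{semimonotone} if, over each small coordinate ball, there is a constant $C$ with the following property. On almost every tangent plane, $\dot x\cdot\dot p\ge-C|\dot x|^2$ for all vectors $(\dot x,\dot p)$, and $d(x+\eps p)$ preserves orientation for small $\eps>0$.
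\end{definition}

On $N$ we have $\dot x\cdot\dot p=\frac12h_c-D^2c(\dot x,\dot x)$. For small $\eps$, it follows that $d(x+\eps p)$ is injective on all weakly spacelike planes at a point, and so preserves their orientation. Hence $\iota$ and $\bar\iota$ carry compactly supported spacelike currents to semimonotone ones.

\begin{lemma}\label{lem:graph}
Let $u$ be locally semiconvex and let $\Gamma\subset L=L_u$ be compact. Suppose $T=[L]\res\Gamma$ has support $\Gamma$, and put $V=L\setminus\Gamma$. Let $S=T+\partial R$ be integer rectifiable and semimonotone, where $R$ has compact support, and put $\Sigma=\spt S$. Assume that almost every tangent plane of $S$ on which $d\pi$ is invertible is Lagrangian. Then there is a bounded closed one-form $\alpha$ on $M$, vanishing outside $\pi(\Gamma)$, with these properties.
\begin{itemize}
\item[(i)] For each local primitive $\phi$ of $\alpha$, the function $w=u+\phi$ is locally semiconvex. The set $L'$ given locally by $L_w$ is the disjoint union of $\Sigma$ and $V$, and $S=[L']\res\Sigma$.
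\item[(ii)] Given a coordinate ball, there is a continuous map $j:L\to L'$, defined over a neighborhood of its center and with values over the ball, which fixes $L\cap L'$ and sends $\Gamma$ into $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the cycle $S'=S+[L]\res V=[L]+\partial R$, and let $L'$ be its support. Work over a coordinate ball $B_{3r}$. After adding $C|x|^2/2$ to $u$ and $Cx$ to $p$, we may assume that $u$ is convex and that $\dot x\cdot\dot p\ge0$ on the tangent planes of both summands. Let $|p|\le\Lambda$ on $L\cup\spt R$. Fix a small $\eps>0$ with $\eps\Lambda<r/4$, and put $z=m(x,p)=x+\eps p$.

\emph{Step 1.} Over $B_{2r}$ the map $m$ is proper on the supports. An $(n+1)$-current in $\R^n$ vanishes, so $m_\#S'=m_\#[L]=[B_{2r}]$ there. The Jacobian of $m$ is positive and bounded below on both summands. By the area formula, almost every $z$ has exactly one preimage in the two summands together, counted with multiplicity. Thus $S'$ is carried, with multiplicity one, by the graph of a bounded measurable function $p(z)$.

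Test $\partial S'=0$ on the forms $p_i\,\zeta(z)\,dz^1\wedge\dots\widehat{dz^k}\dots\wedge dz^n$. This shows that the distributional derivative of $p(z)$ is the slope of the tangent plane. Since $|\dot x-\eps\dot p|\le|\dot z|$ on these planes, $x-\eps p$ is a $1$-Lipschitz function of $z$. So $L'\cap m^{-1}(B_{2r})$ is a Lipschitz graph over $z$, and it is a monotone set.

On the open set $m(V)$ this graph coincides with $V$. The remainder of the graph lies over $m(\Gamma)$ and carries $S$. It equals $\Sigma$, because $\spt T=\Gamma$. Matching points with the same $z$ gives the map $j$.

\emph{Step 2.} We have $\pi_\#S'=[M]$, and the Jacobian of $\pi$ is nonnegative. So $L'$ has exactly one point $(x,a(x))$ over almost every $x$. Let $\lambda=p\,dx$, and let $\beta$ be a test $(n-2)$-form on $M$. Then
\[
\int a\wedge d\beta=S'(\lambda\wedge\pi^*d\beta)=\pm S'(d\lambda\wedge\pi^*\beta).
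\]
The last integrand vanishes where $d\pi$ is invertible, since the plane is Lagrangian there. Elsewhere the plane contains a nonzero vector $(0,\dot p_0)$. Monotonicity forces $\dot p_0\cdot\dot x=0$ for all $(\dot x,\dot p)$ in the plane. This vector then lies in the kernels of both $d\lambda$ and $\pi^*\beta$, so the integrand vanishes again.

Hence $a=dw$ on $B_r$, and $w$ is convex because $a$ is monotone. A point of $L'$ over $B_r$ is monotonically related to $(x,dw(x))$ for almost every $x$, so it lies in $L_w$. Conversely, a point of $L_w$ over $B_{r/4}$ has the same $z$ as some point of $L'$ over $B_r$. The two coincide, because $m$ is injective on $L_w$.

The form $\alpha=a-du$ is globally defined. It vanishes outside $\pi(\Gamma)$, since $L=V\subset L'$ there.
\end{proof}

We call the components of $V$ \emph{holes}, and write $\fr V=\cl V\setminus V$. Functions on the base will be regarded as functions on the cotangent bundle. Part (i) gives
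\begin{equation}\label{eq:sets}
\fr V\subset\Gamma\cap\Sigma=\Gamma\cap L'=\Sigma\cap L.
\end{equation}
Since $du=p\,dx=dw$ along Lipschitz curves in $V$, it also gives
\begin{equation}\label{eq:holes}
\phi\ \text{ is locally constant on }V.
\end{equation}

\section{Uniqueness of the Maximizer}

Let $\gamma$ be an optimal plan of finite cost with $\gamma(N)=1$, and put $\Gamma=N\cap\spt\gamma$. This set is $c$-cyclically monotone \cite[Theorem 5.10]{V}. For $P=(x,y)$ and $Q=(x',y')$ put
\[
\delta(P,Q)=c(x,y')+c(x',y)-c(x,y)-c(x',y').
\]
Then $\delta\ge0$ on $\Gamma\times\Gamma$.

\subsection{Choosing the potentials}\label{S:pot}

Suppose for now that $\Gamma$ is compact, with projections $X$ and $Y$. There are continuous functions $u_0$ on $X$ and $v_0$ on $Y$ with $u_0+v_0+c\ge0$, and with equality on $\Gamma$ \cite[Theorem 5.10]{V}.

Fix a compact set $K$ with $\Gamma\subset K\subset N$. Choose a smooth function $c_1>c$ on $M\times\bar M$. Choose also $\theta\in C_c^\infty(N;[0,1])$ such that $1-\theta$ vanishes exactly on $K$, and to infinite order there. We replace $c$ by $\theta c+(1-\theta)c_1$. The new cost is smooth everywhere, agrees with the old one to infinite order on $K$, and is larger elsewhere. It satisfies (A1) and (A2) on a neighborhood of $K$, and we identify this neighborhood with its images under $\iota$ and $\bar\iota$.

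Let $f,\bar f\ge0$ be smooth proper functions on $M,\bar M$ with zero sets $X,Y$. Define
\[
u=f+\max_{y\in Y}\{-c(\cdot,y)-v_0(y)\},\qquad v=\bar f+\max_{x\in X}\{-c(x,\cdot)-u_0(x)\}.
\]
These are locally semiconvex extensions of $u_0$ and $v_0$. The function $G=u+v+c$ vanishes on $\Gamma$ and is nonnegative on $X\times\bar M$. Furthermore,
\begin{equation}\label{eq:G}
G\ge f\ \text{ on }M\times Y,\qquad \{G=0\}\cap(M\times Y)\subset K.
\end{equation}
Hence $\Gamma$ is contained in both $L=L_u$ and $\bar L=L_v$. In particular, $\Gamma$ has exactly one point over almost every $x\in X$, and likewise over almost every $y\in Y$.

\subsection{The optimal current and its competitors}

\begin{proposition}\label{prop:T}
Whether or not $\Gamma$ is compact, integration over $\Gamma$ defines a spacelike, locally integer rectifiable current $T$ in $N$. It has support $\Gamma$, it satisfies $T\res\rho=T\res\bar\rho=\gamma$, and $\|T\|=1$.
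\end{proposition}

\begin{proof}
Let $\Gamma$ be compact. It lies in the Lipschitz manifolds $L$ and $\bar L$, so almost all of its tangent planes are Lagrangian. Taylor expansion of $\delta\ge0$ at density points shows that they are weakly spacelike. With the positive orientation we obtain
\[
T=[L]\res\Gamma=[\bar L]\res\Gamma.
\]
The area formula gives $\pi_\#T=[X]$, so $T\res\rho$ is a measure on $\Gamma$ with first marginal $\rho$. The only such measure is $\gamma$. Likewise $T\res\bar\rho=\gamma$. Thus $\spt T=\Gamma$, equality holds in \eqref{eq:cal} almost everywhere, and $\|T\|=1$.

In general, let $N'$ be open and relatively compact in $N$, and put $\Gamma'=\cl(\Gamma\cap N')$. Subsection \ref{S:pot} applies to $\Gamma'$. Exhausting $N$, we see that $\Gamma$ has at most one point over almost every $x$, and over almost every $y$. So $\gamma\res\Gamma'$ has support $\Gamma'$, and its marginals are the restrictions of $\rho$ and $\bar\rho$ to $\pi(\Gamma')$ and $\bar\pi(\Gamma')$. After normalization the compact case applies to this plan. Now let $N'$ increase to $N$.
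\end{proof}

A \emph{competitor} is a locally integer rectifiable current $S=T+\partial R$, where $R$ is a current with compact support in $N$. In studying a competitor we may assume that $\Gamma$ is compact. To see this, take $N'\supset\spt R$, and put $T'=T\res\Gamma'$ and $S'=T'+\partial R$. Then $S-S'=T-T'$ is carried outside the supports of $S'$ and $T'$, so
\[
\|S\|-\|T\|=\|S'\|-\|T'\|.
\]
If $S'$ is spacelike, then $\pi_\#S'=[\pi(\Gamma')]$ and $\bar\pi_\#S'=[\bar\pi(\Gamma')]$ with nonnegative Jacobians. So restricting the densities to these sets does not change $\|S'\|$.

From now on, then, $\Gamma$ is compact. We put $\Sigma=\spt S$ and choose the potentials with $K=\Gamma\cup\Sigma$.

\begin{proposition}\label{prop:S}
Every competitor has $\|S\|\le1$. If $\|S\|=1$, then $S\res\rho=S\res\bar\rho$ is a plan, and Lemma \ref{lem:graph} applies to $S$ both in $T^*M$ and in $T^*\bar M$.
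\end{proposition}

\begin{proof}
We may assume that $S$ is spacelike. Since $\pi_\#S=\pi_\#T=[X]$, the first marginal of $S\res\rho$ is $\rho$. Similarly the second marginal of $S\res\bar\rho$ is $\bar\rho$. Integrating \eqref{eq:cal} gives $\|S\|\le1$.

If $\|S\|=1$, then equality holds in \eqref{eq:cal} almost everywhere, so $S\res\rho=S\res\bar\rho$. Almost every point where $d\pi$ is invertible on the tangent plane lies over a point of $X$ with $\rho>0$. The plane is therefore Lagrangian there. The same applies to $\bar\pi$.
\end{proof}

Assume that $\|S\|=1$. Lemma \ref{lem:graph} provides $\alpha,\phi,w,L',V$ over $M$ and $\bar\alpha,\bar\phi,\bar w,\bar L',\bar V$ over $\bar M$. Almost everywhere on $X$, the sets $\Gamma$ and $\Sigma$ are graphs of maps $F$ and $F_S$, and
\[
\alpha(x)=Dc(x,F(x))-Dc(x,F_S(x)).
\]
Thus $\alpha$ is independent of our choices. We call it the \emph{flux} of $S$.

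A zero of $G$ in $M\times Y$ lies in $L$, and by \eqref{eq:G} also in $\Gamma\cup\Sigma$. So \eqref{eq:sets} gives
\begin{equation}\label{eq:zero}
\{G=0\}\cap(M\times Y)=\Gamma.
\end{equation}

\subsection{Following a hole from source to target}\label{S:follow}

Using local primitives, put
\[
E=w+\bar w+c=G+\phi+\bar\phi.
\]
Since $\Sigma\subset L'\cap\bar L'$, zero is a subgradient of the semiconvex function $E$ at every point of $\Sigma$. Hence, locally,
\begin{equation}\label{eq:quad}
|E(P)-E(Q)|\le C|P-Q|^2\qquad(P,Q\in\Sigma).
\end{equation}
This alone does not make $E$ locally constant, because $\Sigma$ may be very irregular.

Fix $P_0=(x_0,y_0)\in\Gamma\cap\Sigma$. We may subtract from $c$ a function of $x$ and a function of $y$, absorbing them into $u$ and $v$. We do so, and choose coordinates centered at $P_0$, so that $c=-x\cdot y+O(3)$. Then
\[
p=-Dc=y+O(2),\qquad q=-\bar Dc=x+O(2).
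\]
We use $(q,y)$ as coordinates on $T^*\bar M$ over a closed ball $\bar B$ about $y_0$, and hence on $N$ near $P_0$.

Let $C\ge1$ be such that $u,w$ near $x_0$, and $v,\bar w$ on $\bar B$, become convex on adding $C|\cdot|^2/2$. We also require $|\bar D^2c|\le C$ for $y\in\bar B$ and $x$ near $X$. Define $\eps$ and $\pi_s$ by
\[
\frac{1-\eps}{\eps}=4C,\qquad \pi_s=(1-s)q+sy.
\]
Then $\pi_{1-\eps}$ is bi-Lipschitz on the part of $\bar L$ over $\bar B$. On a small compact neighborhood $U$ of $P_0$, the map $\pi_\eps$ is bi-Lipschitz on $L$ and on $L'$, since it differs from $(1-\eps)x+\eps p$ by $O(2)$.

Write $\Delta$ for differences of coordinates. As $P,Q\to P_0$ we have
\[
\delta(P,Q)=\Delta q\cdot\Delta y+o(|P-Q|^2).
\]
After shrinking $U$, the maps $\pi_s$ with $\eps\le s\le1-\eps$ are therefore uniformly bi-Lipschitz on $\Gamma\cap U$. For the same values of $s$,
\begin{equation}\label{eq:cross}
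P,Q\in U,\quad P\ne Q,\quad \pi_s(P)=\pi_s(Q)\quad\Longrightarrow\quad\delta(P,Q)<0.
\end{equation}

\begin{lemma}\label{lem:follow}
The function $E$ is locally constant on $\Sigma$. Moreover, if $P\in V$ is sufficiently close to $P_0\in\Gamma\cap\Sigma$, then one of the following holds.
\begin{itemize}
\item[(a)] Some $Q\in\Gamma\cap U$ satisfies $\delta(P,Q)<0$ and $\phi(Q)=\phi(P)$.
\item[(b)] The point $\bar P\in\bar L$ with $\pi_{1-\eps}(\bar P)=\pi_{1-\eps}(P)$ lies in $\bar V$, and
\[
\phi(P)+\bar\phi(\bar P)=E(P_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:sets}, near a point of $\Sigma\setminus\Gamma$ the set $\Sigma$ coincides with the Lipschitz manifold $L'$. There \eqref{eq:quad} makes $E$ locally constant on $\Sigma$. It remains to work near $P_0$.

On the set $\{(s,\pi_s(Q)):Q\in\Gamma\cap U,\ \eps\le s\le1-\eps\}$, the velocity $y-q$ is a Lipschitz function of time and position. Extend it to a Lipschitz vector field on $[\eps,1-\eps]\times\R^n$, and let $\Theta_s$ be its flow, with $\Theta_\eps=\mathrm{id}$. Each $\Theta_s$ is a bi-Lipschitz homeomorphism fixing $0$, and $\Theta_s\circ\pi_\eps=\pi_s$ on $\Gamma\cap U$.

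Put $A=\pi_\eps(\Gamma\cap U)$. For $z$ in a small ball $B$ about $0$, define points $\ell(z)\in L$, $\ell'(z)\in L'$ and $\bar\ell(z)\in\bar L$ of $U$ by
\[
\pi_\eps(\ell(z))=\pi_\eps(\ell'(z))=z,\qquad \pi_{1-\eps}(\bar\ell(z))=\Theta_{1-\eps}(z).
\]
These maps exist by invariance of domain, and they are Lipschitz. If $z\in A$, then $\ell(z)=\bar\ell(z)\in\Gamma$ and $\ell'(z)\in\Sigma$. If $z\notin A$, then $\ell(z)=\ell'(z)\in V$ and $\bar\ell(z)\in\bar V$. Define
\[
e(z)=\begin{cases}E(\ell'(z)),&z\in B\cap A,\\ \phi(\ell(z))+\bar\phi(\bar\ell(z)),&z\in B\setminus A.\end{cases}
\]
On the frontier of $A$ the three points coincide and $G$ vanishes, so the two formulas agree. Thus $e$ is Lipschitz. Its gradient vanishes on $B\setminus A$ by \eqref{eq:holes}, and almost everywhere on $A$ by \eqref{eq:quad}. Hence $e\equiv E(P_0)$, which proves the first assertion.

For $P\in V$ close to $P_0$, the path $z_s=\Theta_s^{-1}(\pi_s(P))$ stays in $B$, and $\ell(z_\eps)=P$. Until this path meets $A$, we have $\phi(\ell(z_s))=\phi(P)$ by \eqref{eq:holes}. If it first meets $A$ at time $s$, then $Q=\ell(z_s)$ satisfies $\pi_s(Q)=\pi_s(P)$, and \eqref{eq:cross} gives (a). If it never meets $A$, then $\bar P=\bar\ell(z_{1-\eps})$, and the identity $e(z_{1-\eps})=E(P_0)$ gives (b).
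\end{proof}

\subsection{What happens near the minimum of $\phi$}

Suppose now that the flux is exact, so that $\phi$ is globally defined. Since $\phi$ is locally constant outside the compact set $X$, we can arrange that $\min\phi=0$ on each component of $M$. For $y\in Y$, the function $\phi+G(\cdot,y)$ attains its minimum on $M$, by \eqref{eq:G}.

\begin{lemma}\label{lem:key}
There is $t>0$ with the following property. Suppose $(a,y)\in\Gamma$, $\phi(a)<t$, and $v$ is differentiable at $y$. If $b$ minimizes $\phi+G(\cdot,y)$, then $(b,y)\in\Sigma$.
\end{lemma}

\begin{proof}
Otherwise there are such points $a_k,b_k,y_k$ with $\phi(a_k)\to0$ and $P_k=(b_k,y_k)\notin\Sigma$. We have $\phi(b_k)+G(P_k)\le\phi(a_k)$. By \eqref{eq:G} and \eqref{eq:zero}, along a subsequence,
\[
(a_k,y_k)\to(a_0,y_0)\in\Gamma,\qquad P_k\to P_0=(x_0,y_0)\in\Gamma,\qquad\phi(a_0)=\phi(x_0)=0.
\]
A minimizer $x$ of $\phi+G(\cdot,y)$ satisfies $-Dc(x,y)\in\partial w(x)$. So $(a_0,y_0)$, $P_0$ and $P_k$ all lie in $L'$. By \eqref{eq:sets}, the first two lie in $\Sigma$. For large $k$ we have $P_k\in V$, and $G(P_k)>0$ by \eqref{eq:zero}.

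We use the coordinates of Subsection \ref{S:follow} at $P_0$, and normalize the local primitive of $\bar\alpha$ by $\bar\phi(y_0)=0$. Then $E(P_0)=E(a_0,y_0)=0$. For $Q=(x',y')\in\Gamma$,
\[
\delta(P_k,Q)=G(b_k,y')+G(x',y_k)-G(P_k)\ge G(x',y_k)-G(P_k).
\]
The minimality of $b_k$ thus gives
\begin{equation}\label{eq:block}
Q\in\Gamma,\quad\delta(P_k,Q)<0\quad\Longrightarrow\quad\phi(Q)>\phi(b_k).
\end{equation}
This excludes alternative (a) of Lemma \ref{lem:follow}. So we have a point $\bar P_k\in\bar V$ with
\begin{equation}\label{eq:link}
\bar\phi(\bar P_k)=-\phi(b_k).
\end{equation}

\emph{A path in $\bar L$.} Write $P_k=(q_k,y_k)$ in coordinates. For $1-\eps\le s<1$, put $\lambda=s/(1-s)\ge4C$. Let $y^s$ minimize the strictly convex function
\[
y\mapsto v(y)-q_k\cdot(y-y_k)+\tfrac\lambda2|y-y_k|^2\quad\text{on }\bar B.
\]
Compare with the value at $y_k$, and use $v(y)\ge v(0)-C|y|^2/2$ and $(q_k,y_k)\to0$. This shows that $y^s\to y_0$ uniformly in $s$ as $k\to\infty$. For large $k$ the minimum is therefore interior, and
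\[
q^s=q_k-\lambda(y^s-y_k)\in\partial v(y^s).
\]
So $Q_s=(q^s,y^s)$ is a continuous path in $\bar L$ with $\pi_s(Q_s)=\pi_s(P_k)$. It starts at $\bar P_k$. As $s\to1$, the covectors $q^s$ remain bounded, so $y^s\to y_k$ and $q^s\to dv(y_k)$. Hence the path extends continuously to $s=1$, where $Q_1$ is the point $(a_k,y_k)$ of $\Gamma$.

We claim that
\begin{equation}\label{eq:path}
Q_s\in\Gamma\quad\Longrightarrow\quad\phi(Q_s)>\phi(b_k).
\end{equation}
For $s=1$ this follows from $\phi(b_k)+G(P_k)\le\phi(a_k)$. For $s<1$ we have $y^s\neq y_k$, since otherwise $Q_s=P_k\notin\Gamma$. Expanding $c$ in its second variable gives
\[
\delta(P_k,Q_s)\le(q^s-q_k)\cdot(y^s-y_k)+C|y^s-y_k|^2=(C-\lambda)|y^s-y_k|^2<0,
\]
and \eqref{eq:block} applies.

\emph{A point of the path violating \eqref{eq:path}.} Let $j:\bar L\to\bar L'$ be the map of Lemma \ref{lem:graph}(ii), and consider the part of $\Gamma$ over a small closed ball about $y_0$. By Lemma \ref{lem:follow}, the function $E\circ j$ is locally constant on this part. So the part splits into disjoint compact sets $\Gamma^0=\{E\circ j=0\}$ and $\Gamma^1=\{E\circ j\neq0\}$, which are independent of $k$. On $\Gamma\cap\Sigma$ we have $E\circ j=\phi+\bar\phi$. In particular $(a_0,y_0)\in\Gamma^0$, and so $Q_1\in\Gamma^0$ for large $k$.

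Let $\sigma>1-\eps$ be the first time at which $Q_\sigma\in\Gamma^0$. Let $(\tau,\sigma)$ be the maximal interval ending at $\sigma$ on which $Q_s\in\bar V$. It is nonempty because $\Gamma^1$ is closed. By \eqref{eq:holes}, $\bar\phi(Q_s)$ has a constant value $\beta_k$ on $[\tau,\sigma]$. Since $Q_\sigma\in\fr\bar V\subset\Gamma\cap\Sigma$, we get
\[
\phi(Q_\sigma)=-\beta_k.
\]
If $\tau=1-\eps$, then $\phi(Q_\sigma)=\phi(b_k)$ by \eqref{eq:link}, contrary to \eqref{eq:path}.

So $Q_\tau\in\Gamma^1$ for all large $k$. The arc then contains a point whose distance from $\Gamma^0\cup\Gamma^1$ is at least half the distance between these two sets. Along a subsequence, these points converge to a point of $\bar V$ over $y_0$. Near that point $\bar\phi$ is constant on $\bar V$, with value $\bar\phi(y_0)=0$. Hence $\beta_k=0$ for infinitely many $k$. For these $k$ we have $\phi(Q_\sigma)=0\le\phi(b_k)$, again contrary to \eqref{eq:path}.
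\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $c$ be continuous and bounded below, and let it be smooth and satisfy {\rm(A1)} and {\rm(A2)} on an open set $N$. Let $\rho,\bar\rho$ be integrable probability densities, positive almost everywhere on their supports. Let $\gamma$ be an optimal plan of finite cost with $\gamma(N)=1$, and let $T$ be its current. Suppose $S=T+\partial R$ is locally integer rectifiable, where $R$ has compact support in $N$. Then
\[
\|S\|\le\|T\|=1.
\]
If equality holds, then the flux of $S$ is a compactly supported closed one-form on $M$, and $S=T$ if and only if the flux is exact.

In particular, if $M$ is an open subset of $\R^n$ or $H^1(M;\R)=0$, then $\|S\|<\|T\|$ whenever $S\ne T$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:S}, it remains to show that $S=T$ when $\|S\|=1$ and $\alpha=d\phi$. For almost every $y\in Y$, the sets $\Gamma\subset\bar L$ and $\Sigma\subset\bar L'$ have unique points $(a(y),y)$ and $(b(y),y)$ over $y$. Each of the two sets carries a plan, so both $a$ and $b$ push $\bar\rho$ forward to $\rho$. By Lemma \ref{lem:key},
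\begin{equation}\label{eq:compare}
\phi(b(y))+G(b(y),y)\le\phi(a(y))
\end{equation}
for almost every $y$ with $\phi(a(y))<t$. Thus $\min(\phi\circ b,t)\le\min(\phi\circ a,t)$ almost everywhere. The two sides have the same integral against $\bar\rho$, so they are equal. Then \eqref{eq:compare} and \eqref{eq:zero} give $b=a$ almost everywhere on $\{\phi\circ a<t\}$.

It follows that $L$ and $L'$ have a common point over $\rho$-almost every point of $\{\phi<t\}$, and so $d\phi=0$ at almost all such points. Now $\rho>0$ almost everywhere on $X$, and $d\phi=0$ outside $X$. Hence $\phi$ is locally constant on the open set $\{\phi<t\}$. The set $\{\phi=0\}$ is therefore open and closed, and it meets every component of $M$. So $\phi\equiv0$, which gives $L'=L$ and $S=T$.

For the last assertion, note that a compactly supported closed one-form on an open subset of $\R^n$ extends by zero to a closed form on $\R^n$, and so is exact.
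\end{proof}

Uniqueness also makes the maximization problem stable.

\begin{corollary}
In Theorem \ref{th:main}, suppose that the densities are smooth and positive, and that $M$ is an open subset of $\R^n$ or $H^1(M;\R)=0$. Let $S_k=T+\partial R_k$ be competitors with all $R_k$ supported in one compact subset of $N$. If $\|S_k\|\to1$, then $S_k\to T$ as currents.
\end{corollary}

\begin{proof}
As before we may replace $T$ by $T\res\Gamma'$, and we may assume that each $S_k$ is spacelike. Step 1 of Lemma \ref{lem:graph} does not use the Lagrangian hypothesis. It shows that the $S_k$ lie locally in Lipschitz graphs with uniform constants, and have multiplicity one. By the Federer--Fleming compactness theorem \cite[4.2.17]{Fe}, every subsequence of $S_k-T$ has a further subsequence converging to an integral cycle $Z$. This cycle vanishes on closed forms, so it bounds a current with compact support in $N$. By Proposition \ref{prop:mass}, mass is upper semicontinuous. Hence $\|T+Z\|\ge\|T\|$, and $Z=0$.
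\end{proof}

\section{Competitors Meeting the Cut Locus}

Let $M=\bar M$ be a closed connected oriented Riemannian manifold, and let $c=d^2/2$. Let $N$ be the complement of the cut locus. Then $\gamma(N)=1$ \cite{CMS}, so Theorem \ref{th:main} applies. In this section we remove the requirement that $S$ agree with $T$ near the cut locus.

\subsection{Extending the metric}

Let $W\cong TM$ be the space of geodesics $\sigma:[0,1]\to M$. Put $\pi_s(\sigma)=\sigma(s)$, $\pi=\pi_0$ and $\bar\pi=\pi_1$. The maps $\iota(\sigma)=\dot\sigma(0)$ and $\bar\iota(\sigma)=-\dot\sigma(1)$ identify $W$ with $T^*M$ in two ways. The set $N$ is open in $W$, and $\cl N$ is the compact set of minimizing geodesics.

A tangent vector at $\sigma\in\cl N$ is a Jacobi field $J$. With $I$ the index form, define
\begin{equation}\label{eq:index}
h_c(J)=\inf_Z\{-2I(Z,J-Z)\}=2\langle J(0),J'(0)\rangle+2\inf_ZI(Z,Z).
\end{equation}
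Here $Z$ ranges over piecewise smooth fields along $\sigma$ with $Z(0)=J(0)$ and $Z(1)=0$. The first expression is invariant under reversal of time. On $N$ the last infimum is the Hessian of $c(\cdot,\sigma(1))$, so we recover the quadratic form $h_c$ of \eqref{eq:metric}. At nonconjugate cut points we obtain its smooth extension.

Consider an $n$-plane on which $h_c\ge0$. It has three properties.

First, take $Z$ to be $(1-s)$ times a parallel field. This gives $\langle J(0),J'(0)\rangle\ge-C|J(0)|^2$, and there is a symmetric bound at $s=1$.

Second, $d\pi_s$ is injective on the plane for $0<s<1$. Indeed, if $J(s)=0$ and $J\neq0$, then $Z=J\,1_{[0,s]}$ gives the value zero in \eqref{eq:index}. This field has a corner, so it is not a minimizer, and $h_c(J)<0$. We call an orientation of the plane positive if the maps $d\pi_s$ preserve it. For small $s$, the first property lets us join $d\pi_s$ linearly to $d(x+sp)$ through injective maps, and similarly at the other end. So the new definition extends the old one, and positive planes are semimonotone in both cotangent bundles.

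Third, suppose a nonzero Jacobi field $J_0$ vanishes at both ends. Adding multiples of $J_0$ to $Z$ shows that $\langle J(0),J_0'(0)\rangle=0$ on the plane. So $d\pi$ is singular on the plane, and likewise $d\bar\pi$. We give such planes volume zero.

With these conventions, \eqref{eq:cal} and its equality case hold on $\cl N$. We apply Definition \ref{def:mass} to rectifiable currents in $W$, requiring spacelike currents to be carried by $\cl N$.

\subsection{Strict maximality}

Write $\A(\sigma)=\frac12\int|\dot\sigma|^2$ for the action of a curve. By \cite{Mc01}, there are semiconvex functions $u,v$ on $M$ such that
\begin{equation}\label{eq:dual}
G(\sigma):=u(\sigma(0))+v(\sigma(1))+\A(\sigma)\ge0
\end{equation}
for every curve $\sigma:[0,1]\to M$, and such that the optimal plan lifts to a measure on $W$ carried by $\{G=0\}$. Let $\Gamma\subset\cl N$ be the support of this measure. The first variation formula shows that a curve with $G=0$ is a geodesic lying in both $L=L_u$ and $\bar L=L_v$.

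Almost all tangent planes of $\Gamma$ satisfy $h_c\geq0$. To see this, let $\sigma$ be a density point and $J$ a tangent vector. There are geodesics $\exp_\sigma(t_kJ_k)\in\Gamma$ with $t_k\to0$ and $J_k\to J$. Given $Z$, choose $Z_k\to Z$ with $Z_k(0)=J_k(0)$ and $Z_k(1)=0$. By \eqref{eq:dual},
\[
\A(\exp_\sigma t_kZ_k)+\A(\exp_\sigma t_k(J_k-Z_k))\ge\A(\sigma)+\A(\exp_\sigma t_kJ_k).
\]
The first order terms cancel, and the second order terms give $-2I(Z,J-Z)\ge0$.

The proofs of Propositions \ref{prop:T} and \ref{prop:S} for compact $\Gamma$ now apply in $W$ without change. They give the current $T=[L]\res\Gamma=[\bar L]\res\Gamma$, with $\|T\|=1$. They also give the flux, and the sets $\Sigma,L',V$, for any homologous integer rectifiable current $S$ with $\|S\|=1$. Here the interpolation is global, and Lemma \ref{lem:key} holds without a restriction on $\phi$.

\begin{lemma}\label{lem:riem}
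Suppose the flux is $d\phi$, and $v$ is differentiable at $y\in\bar\pi(\Gamma)$. If a curve $P$ minimizes $\phi(\sigma(0))+G(\sigma)$ among curves $\sigma$ ending at $y$, then $P\in\Sigma$.
\end{lemma}

\begin{proof}
For small $\eps>0$, the map $\pi_\eps:L\to M$ is a homeomorphism. Indeed, the preimages of $z$ correspond to the critical points of $u+d(\cdot,z)^2/2\eps$ within distance $\eps\operatorname{Lip}u$ of $z$, and this function is strictly convex on a fixed ball about $z$.

Mather's shortening lemma \cite[Corollary 8.2]{V} gives
\[
\sup_{r\in[0,1]}d(\sigma(r),\sigma'(r))\le\frac{C}{\min(s,1-s)}\,d(\sigma(s),\sigma'(s))\qquad(\sigma,\sigma'\in\Gamma).
\]
So $\dot\sigma(s)$ is a locally Lipschitz function of $(s,\sigma(s))$ for $\sigma\in\Gamma$ and $0<s<1$. Extend it to a locally Lipschitz time-dependent vector field on $M$. Its flow $\Theta_s$, with $\Theta_\eps=\mathrm{id}$, consists of homeomorphisms satisfying $\Theta_s\circ\pi_\eps=\pi_s$ on $\Gamma$.

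The minimizer $P$ is a geodesic in $L'$. Suppose it lies in a hole $V_0$. By \eqref{eq:holes}, $\phi$ is constant on $\cl V_0$. The open set $\Omega_s=\Theta_s(\pi_\eps(V_0))$ is disjoint from $\pi_s(\Gamma)$. Its frontier is $\pi_s(\fr V_0)$, and $\fr V_0\subset\Gamma$. Also $P(\eps)\in\Omega_\eps$.

Suppose $P(s)=Q(s)$ for some $Q\in\fr V_0$ and $\eps<s<1$. Apply \eqref{eq:dual} to the curve which follows $P$ and then $Q$. Since $G(Q)=0$, we get
\[
u(Q(0))+\A(Q|_{[0,s]})\le u(P(0))+\A(P|_{[0,s]}).
\]
As $\phi(Q(0))=\phi(P(0))$, the curve which follows $Q$ and then $P$ is also a minimizer. It is therefore smooth, and $P=Q\in\Gamma$, a contradiction.

So $P(s)\in\Omega_s$ for all $s\in[\eps,1)$. Let $Q_y$ be the unique element of $\Gamma$ ending at $y$. A shortest segment from $P(s)$ to $Q_y(s)\notin\Omega_s$ contains a point $Q^s(s)$ with $Q^s\in\fr V_0$. As $s\to1$, any limit of the $Q^s$ ends at $y$, and so equals $Q_y$. Hence $Q_y\in\fr V_0$ and $\phi(Q_y(0))=\phi(P(0))$. Minimality now gives $G(P)=0$. Thus $\bar\iota(P)=dv(y)$ and $P=Q_y\in\Gamma$, again a contradiction.
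\end{proof}

\begin{theorem}\label{th:riem}
Let $M$ be a closed connected oriented Riemannian manifold, and let $c=d^2/2$. Let $\rho,\bar\rho$ be integrable probability densities, positive almost everywhere on their supports. Every compactly supported integer rectifiable current $S$ homologous to $T$ in $W$ satisfies $\|S\|\le\|T\|=1$. If equality holds and the flux of $S$ is exact, then $S=T$.

Moreover, $T$ is the only such maximizer for every pair of densities if and only if $b_1(M)=0$.
\end{theorem}

\begin{proof}
Suppose $\|S\|=1$ and $\alpha=d\phi$. For almost every $y\in\bar\pi(\Gamma)$, let $P_y\in\Sigma$ and $Q_y\in\Gamma$ be the unique elements ending at $y$. Lemma \ref{lem:riem} gives
\[
\phi(P_y(0))+G(P_y)\le\phi(Q_y(0)).
\]
Both $y\mapsto P_y(0)$ and $y\mapsto Q_y(0)$ push $\bar\rho$ forward to $\rho$. Integrating, we find that $G(P_y)=0$, and hence $P_y=Q_y$, almost everywhere. As in Theorem \ref{th:main}, this gives $d\phi=0$ and $S=T$. In particular $T$ is the only maximizer when $b_1(M)=0$.

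Now let $b_1(M)>0$, and take $\rho=\bar\rho$ smooth and positive, so that $F$ is the identity. Warren \cite{W} shows that the smooth Lie solutions near $F$ form a manifold of dimension $b_1(M)$. (For $n=1$ and constant density they are the small rotations.) Their graphs are calibrated and homologous to $T$, so they are also maximizers.
\end{proof}

\begin{remark}\label{rmk:sharp}
The last part of Theorem \ref{th:riem} shows that the cohomological obstruction is genuine. We have not determined which nonzero classes occur as fluxes.

Integer multiplicity is also necessary. Let $M$ be the Hantzsche--Wendt manifold, a closed oriented flat $3$-manifold with $b_1(M)=0$. It has a fourfold Riemannian covering $\varpi:\mathbf T^3\to M$ by a flat torus. Take constant densities, so that $T$ is the diagonal. For small $a\in\R^3\setminus\{0\}$, put
\[
S_a=\tfrac14(g_a)_\#[\mathbf T^3],\qquad g_a(z)=(\varpi(z),\varpi(z+a)).
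\]
Letting $a$ tend to zero shows that $S_a$ is homologous to $T$ in $N$. Each sheet of $S_a$ is locally the graph of a translation, and so is calibrated. Hence $\|S_a\|=\|T\|$, although $S_a\ne T$. Thus the inequality of \cite{KMW} cannot be made strict among all currents, even when $b_1(M)=0$.
\end{remark}

\end{document}
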